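\documentclass[12pt]{amsart}
\usepackage[margin=28truemm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}

\title{Smooth limits of hypersurfaces of degree seven and eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth projective limit of hypersurfaces of degree $7$ or $11$ and of dimension at least three is again a hypersurface.
This answers Mori's question on hypersurfaces of prime degree in the first two degrees in which it was open.
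\end{abstract}

\maketitle

\section*{Introduction}

Our ground field is $\C$, and we put $K=\C((t))$.
A {\em smooth limit of hypersurfaces of degree $d$} is the special fiber $X$ of a smooth projective morphism $\mathcal{X}\to \Spec\C[[t]]$ whose generic fiber is isomorphic to a hypersurface of degree $d$ in $\PP^{n+1}_K$.

If $d$ has a divisor $a$ with $1<a<d$, then $X$ need not be a hypersurface.
The examples, due to Mori \cite{Mo}, are the families
$$
\{G(x)-ty=H(x,y)=0\}\subset \PP(1^{n+2},a),\qquad \deg G=a,\quad \deg H=d.
$$
Mori asked whether $X$ must be a hypersurface when $d$ is prime and $n\ge 3$.
We prove the following.

\begin{thm}\label{main}
Let $d\le 11$ be a prime number and $n\ge 3$.
Then every $n$-dimensional smooth limit of hypersurfaces of degree $d$ is isomorphic to a hypersurface of degree $d$ in $\PP^{n+1}$.
\end{thm}

The cases $d=2$ and $d=3$ follow from the work of Kobayashi--Ochiai \cite{KO} and Fujita \cite{Fu}.
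Ottem and Schreieder \cite{OS} settled $d=5$ in all dimensions $n\ge 3$ and $d=7$ for $n=3$, by characterizing these hypersurfaces numerically.
As far as we know, the cases $d=7$, $n\ge 4$ and $d=11$, $n\ge 3$ are new.
We do not settle the question for primes $d\ge 13$; Remark~\ref{thirteen} shows where the argument stops.
The hypothesis $n\ge 3$ is necessary, as the quintic surfaces and curves of Horikawa \cite{Ho} and Griffin \cite{Gr} show.
For plane curves of prime degree, see DeVleming--Stapleton \cite{DS}.

The main difficulty is that the limit $L$ of the hyperplane bundle may have base points, and that $h^0(X,L^j)$ may jump.
Instead of analyzing the base locus, we degenerate the polynomial ring together with the hypersurface and keep track of its derivations.
For a graded ring $R$, let $\Der_j(R)$ be the space of $\C$-linear derivations of degree $j$.

\begin{thm}\label{ring}
Let $X$ be a smooth limit of hypersurfaces of degree $d\ge 2$ and of dimension $n\ge 3$.
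Then there exist a finitely generated graded factorial domain $R=\bigoplus_{j\ge 0}R_j$ of dimension $n+2$ with $R_0=\C$ and an element $F\in R_d$ with the following properties.

\smallskip\noindent
$(\mathrm{i})$ $R/FR$ is a graded subring of $\bigoplus_j H^0(X,L^j)$ and agrees with it in large degrees.

\smallskip\noindent
$(\mathrm{ii})$ $\Spec R$ is smooth and $\mathbb{G}_m$ acts freely on it outside a closed subset of dimension at most one, which meets $\{F=0\}$ only at the vertex.

\smallskip\noindent
$(\mathrm{iii})$ $\dim R_1\ge n+2$ and $\dim \Der_{-1}(R)\ge n+2$.

\smallskip\noindent
$(\mathrm{iv})$ No $\partial\in \Der_{-d}(R)$ satisfies $\partial F=1$.

\smallskip\noindent
$(\mathrm{v})$ If $H^1(X,L^j)=0$ for all $j$, then $R=\mathcal{R}/t\mathcal{R}$ for a flat finitely generated graded $\C[[t]]$-algebra $\mathcal{R}$ with $\mathcal{R}\otimes K=K[x_0,\dots,x_{n+1}]$, $\deg x_i=1$.
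\end{thm}

For Mori's examples one can take $R=\C[x,y]/(G)$ and $F=H$, and the limits of the $\partial/\partial x_i$ are multiples of $\partial/\partial y$.

Let us outline the proofs.
In \S1, we rescale the equation of the generic fiber so that its formal neighborhood in $\PP^{n+1}_K$ has a non-trivial limit.
Here we regard an ambient variety as a graded deformation of the affine cone, following Pinkham \cite{Pi}, and the rescaling is in the spirit of Langton \cite{La}.
In \S2, we algebraize the limit by the Grothendieck--Lefschetz method \cite{SGA} and obtain Theorem~\ref{ring}.

The idea of recognizing a cone by a derivation $\partial$ of negative degree $-a$ is due to Wahl \cite{Wa}.
His theorem does not apply to $\Proj R$, on which $\mathcal{O}(1)$ need not be invertible.
If $m$ is the largest integer with $c=\partial^mF\ne 0$, then $d=am+\deg c$, so the primality of $d$ becomes useful once the prime factors of $c$ are understood.
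In \S3, we use the invertibility of $\mathcal{O}(1)$ along $X$ to show that, in a family of orbits, a zero of $F$ can escape to infinity only if $c$ vanishes to high order.
In \S4, we exclude the simplest remaining degenerations by a Hilbert series argument.
For $d\le 11$ this leaves only $a=1$.
In \S5, we use a relation among the derivations of degree $-1$ to finish the proof of Theorem~\ref{main}.

\section{Formal neighborhoods}

In this section and the next, $d\ge 2$ and $n\ge 3$ are arbitrary.
Write $\mathcal{X}_K=\{F=0\}\subset\PP^{n+1}_K$.
Let $\mathcal{L}$ be the line bundle on $\mathcal{X}$ extending $\mathcal{O}(1)$ and put $L=\mathcal{L}|_X$.
Hodge numbers are constant in the family, so $H^i(X,\mathcal{O}_X)=0$ for $0<i<n$.
Hence every line bundle on $X$ extends to $\mathcal{X}$.
It follows that $\mathrm{Pic}(X)=\mathbb{Z}L$, that $L$ is ample and that $\omega_X=L^{d-n-2}$.
Together with the Kodaira vanishing theorem, this gives
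\begin{equation}\label{van}
H^i(X,L^j)=0\qquad\text{for $0<i<n$, if $j\le 0$ or $j\ge d-n-2$.}
\end{equation}

Put $\mathcal{S}=\bigoplus_{j\in\mathbb{Z}}\mathcal{L}^j$.
The $\C[[t]]$-linear derivations of $\mathcal{S}$ of degree $j$ form a locally free sheaf $\mathcal{T}_j=\mathcal{T}_0\otimes\mathcal{L}^j$.
We write $\mathcal{S}[[F]]$ for the graded algebra whose part of degree $j$ is $\prod_{k\ge 0}\mathcal{L}^{j-kd}F^k$.
Let $\mathcal{A}_K$ be the direct sum over $j\in\mathbb{Z}$ of the formal completions of $\mathcal{O}_{\PP^{n+1}_K}(j)$ along $\mathcal{X}_K$.

Take a finite covering of $\mathcal{X}$ by affine open sets $U_i$ which meet $X$ and on which $\mathcal{L}$ is trivial.
By smoothness, $\mathcal{A}_K$ is isomorphic to $\mathcal{S}_K[[F]]$ over each $U_{i,K}$, by a graded isomorphism which preserves $F$ and is the identity modulo $F$.
The transition automorphisms have the form
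$$
\exp\Bigl(\sum_{k\ge 1}F^k\theta^{(k)}_{ii'}\Bigr),
$$
where $\theta^{(k)}$ is a \v{C}ech $1$-cochain of $\mathcal{T}_{-kd}\otimes K$.

\begin{prop}\label{formal}
After a base change $t\mapsto t^e$ and after multiplying $F$ by a power of $t$, the local isomorphisms can be chosen so that the following holds.
Every $\theta^{(k)}$ is regular on $\mathcal{X}$, and there is $k_1\ge 1$ such that $\theta^{(k)}|_X=0$ for $k<k_1$, while $\theta^{(k_1)}|_X$ is not a coboundary.
\end{prop}

\begin{proof}
By the cocycle condition, the coboundary of $\theta^{(k)}$ is a rational linear combination of iterated brackets of components of $\theta^{(1)},\dots,\theta^{(k-1)}$.
Composing the local isomorphisms with $\exp(F^k\eta_i)$ changes $\theta^{(k)}$ by the coboundary of $(\eta_i)$ and does not change the lower terms.

The class of the cocycle $\theta^{(1)}$ in $H^1(\mathcal{X},\mathcal{T}_{-d})\otimes K$ is non-zero.
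Otherwise we could take $\theta^{(1)}=0$, and the local derivations $\partial/\partial F$ would glue to a derivation $\mathcal{A}_K\to\mathcal{A}_K/F\mathcal{A}_K$ of degree $-d$ sending $F$ to $1$.
But such a derivation kills every $x_i$, because $H^0(\mathcal{L}_K^{1-d})=0$, and so it kills $F$.

Let $v_k$ be the $t$-adic order of $\theta^{(k)}$, and call $(t^{-v_k}\theta^{(k)})|_X$ its leading term.
If the leading term is a coboundary, we can increase $v_k$.
For $k=1$ this process stops, since $H^1(\mathcal{X},\mathcal{T}_{-d})$ is finitely generated over $\C[[t]]$.
Treating $k=1,2,\dots$ in turn, we arrange that the leading term of $\theta^{(1)}$ is not a coboundary, and that for each $k\ge 2$
\begin{equation}\label{normal}
v_k\ge kv_1,\quad\text{or the leading term of $\theta^{(k)}$ is not a coboundary.}
\end{equation}

Choose $k_0\ge 1$ such that $H^1(X,\mathcal{T}_{-kd}|_X)=0$ for $k>k_0$, and put $r=\max_{k\le k_0}(-v_k/k)$.
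After a base change, $r$ is an integer.
Replacing $F$ by $t^{-r}F$ adds $kr$ to $v_k$ and preserves \eqref{normal}.
Thus we may assume that $v_k\ge 0$ for $k\le k_0$, with equality for some $k$.
Let $k_1$ be the least such $k$.
Either $k_1=1$ or $v_{k_1}<k_1v_1$, so $\theta^{(k_1)}|_X$ is not a coboundary.

Suppose that $v_k<0$ for some $k$, and take the least one.
Then $k>k_0$, and the coboundary of $\theta^{(k)}$ is regular.
Hence the leading term of $\theta^{(k)}$ is a cocycle, and therefore a coboundary.
This contradicts \eqref{normal}.
\end{proof}

\section{Algebraization}

In this section, we prove Theorem~\ref{ring}.
By Proposition~\ref{formal}, the algebras $\mathcal{S}[[F]]|_{U_i}$ glue to a sheaf of graded algebras $\mathcal{A}$ on $\mathcal{X}$.
Put $\overline{\mathcal{A}}=\mathcal{A}/t\mathcal{A}$.
We write $\mathcal{A}_j/F^k$ for the part of degree $j$ of $\mathcal{A}/F^k\mathcal{A}$.
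It is a line bundle on the scheme $\mathcal{X}_k=(\mathcal{X},\mathcal{A}_0/F^k)$, which is proper and flat over $\C[[t]]$ and has generic fiber $\{F^k=0\}\subset\PP^{n+1}_K$.

\begin{proof}[Proof of Theorem~\ref{ring}]
By \eqref{van} and $n\ge 3$, the groups $H^0$ and $H^1$ of $\overline{\mathcal{A}}_j/F^k$ do not depend on $k$ once $kd>j$.
Denote them by $R_j$ and $M_j$.
Then $R=\bigoplus_jR_j$ is the ring of global sections of $\overline{\mathcal{A}}$.
It is a non-negatively graded domain with $R_0=\C$, and there are exact sequences
$$
0\to R_{j-d}\xrightarrow{F}R_j\to H^0(X,L^j)\to M_{j-d}\xrightarrow{F}M_j\to H^1(X,L^j).
$$
For large $j$ the maps $M_{j-d}\to M_j$ are surjections of finite-dimensional spaces, so they are eventually bijective.
This proves (i).
In particular $R$ is finitely generated of dimension $n+2$, the variety $P=\Proj R$ contains $X=\{F=0\}$, and $\overline{\mathcal{A}}_j$ is the completion of $\mathcal{O}_P(j)$ along $X$.

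Let $V\subset\Spec R$ be the open set of smooth points with trivial stabilizer.
Outside the vertex, the Cartier divisor $\{F=0\}$ is a $\mathbb{G}_m$-torsor over $X$, so it lies in $V$.
The complement of $V$ is therefore a closed cone meeting $\{F=0\}$ only at the vertex, which gives (ii).
A homogeneous regular function on $V$ defines a global section of $\overline{\mathcal{A}}$.
Hence $R=\Gamma(V,\mathcal{O}_V)$, and $R$ is normal.

Next we show that $R$ is factorial.
Note that $X$ is an ample Cartier divisor contained in the smooth locus of $P$.
Let $\mathcal{M}$ be a reflexive sheaf of rank one on $P$ with $\mathcal{M}|_X\simeq\mathcal{O}_X$.
The Enriques--Severi--Zariski lemma gives $H^1(P,\mathcal{M}(-kX))=0$ for large $k$.
By \eqref{van} and descending induction, the same holds for $k=1$.
So the section $1$ of $\mathcal{M}|_X$ lifts to $P$.
The divisor of the lift is disjoint from $X$, hence zero, and $\mathcal{M}$ is trivial.
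Since $\mathrm{Pic}(X)=\mathbb{Z}L$, every homogeneous prime of height one in $R$ is principal.
Such primes generate the class group, so $R$ is factorial.

Put $\mathcal{R}=\bigoplus_jH^0(\mathcal{X},\mathcal{A}_j)$.
For $kd>j$ we have $\mathcal{R}_j=H^0(\mathcal{A}_j/F^k)$, which is a $\C[[t]]$-lattice in $K[x]_j$, and $\mathcal{R}/t\mathcal{R}$ injects into $R$.
In particular $\dim R_1\ge n+2$.
If $H^1(X,L^j)=0$ for all $j$, then $h^0(X,L^j)=h^0(\mathcal{X}_K,\mathcal{L}_K^j)$ for all $j$, and
$$
\dim R_j\le\sum_{k\ge 0}h^0(X,L^{j-kd})=\dim_KK[x]_j .
$$
Then $R=\mathcal{R}/t\mathcal{R}$, and $\mathcal{R}$ is finitely generated by Nakayama's lemma.
This proves (v).

Let $\mathcal{D}_k$ be the sheaf of $\C[[t]]$-linear derivations $\mathcal{A}\to\mathcal{A}/F^k\mathcal{A}$ of degree $-1$.
It is locally free on $\mathcal{X}_k$.
On the generic fiber it has the $n+2$ independent sections $\partial/\partial x_i$, so $h^0(\mathcal{D}_k/t\mathcal{D}_k)\ge n+2$ by semicontinuity.
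The kernel of $\mathcal{D}_{k+1}/t\mathcal{D}_{k+1}\to\mathcal{D}_k/t\mathcal{D}_k$ is $\mathcal{D}_1|_X\otimes L^{-kd}$, whose $H^0$ and $H^1$ vanish for large $k$.
Thus for large $k$ these sections lift to derivations of $\overline{\mathcal{A}}$.
A derivation of $\overline{\mathcal{A}}$ acts on $R$ and is determined by this action, and (iii) follows.

Finally, suppose that $\partial\in\Der_{-d}(R)$ satisfies $\partial F=1$.
It induces a derivation of $\overline{\mathcal{A}}$, which on $U_i\cap X$ has the form $\partial/\partial F+\sum_{k\ge 0}F^k\eta_i^{(k)}$.
Modulo $F^{k_1}$, conjugation by a transition automorphism changes this expression by $\pm k_1F^{k_1-1}\theta^{(k_1)}_{ii'}|_X$.
Hence $\pm k_1\theta^{(k_1)}|_X$ is the coboundary of $(\eta_i^{(k_1-1)})$, contrary to Proposition~\ref{formal}.
This proves (iv).
\end{proof}

\section{Bounded roots}

From now on, $R$ and $F$ are as in Theorem~\ref{ring}.
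All ring homomorphisms are $\C$-linear, and all valuations are real and trivial on $\C$.
By (i), we can fix $j_0>0$ such that $R_{j_0}$ and $R_{j_0+1}$ have no base points on $X$.
We also fix bases of these two spaces.

\begin{lem}\label{dich}
Let $\psi$ be a homomorphism from $R$ to a field with a valuation $w$, and assume that $\psi(R_j)\neq 0$ for some $j>0$.
Put
$$
\mu=\max\{-w(\psi g)/j \mid j>0,\ g\in R_j\}.
$$
Then either $\mu=-w(\psi F)/d$, or $\mu=w(\psi g)-w(\psi g')$ for some members $g\in R_{j_0}$ and $g'\in R_{j_0+1}$ of the fixed bases.
\end{lem}

\begin{proof}
The maximum is attained on any set of homogeneous generators of $R$.
The elements $g\in R_j$ with $w(\psi g)>-j\mu$ span a homogeneous prime ideal $\mathfrak{p}$, which is a point of $\Proj R$.
If $\mu\ne -w(\psi F)/d$, then $\mathfrak{p}$ lies on $X$, and we choose $g$ and $g'$ outside $\mathfrak{p}$.
\end{proof}

\begin{defn}
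Let $B$ be a domain.
A homomorphism $\psi\colon R\to B[z]$ is {\em slow} if $\deg_z\psi(g)<j$ for all $j>0$ and $g\in R_j$.
\end{defn}

\begin{lem}\label{nonconst}
If $\psi$ is slow and $\psi(R)\not\subset B$, then $1\le\deg_z\psi(F)<d$.
\end{lem}

\begin{proof}
For $w=-\deg_z$ we have $0<\mu<1$, so the first alternative of Lemma~\ref{dich} holds.
\end{proof}

Now let $\mathfrak{o}$ be a discrete valuation ring with normalized valuation $v$.
Extend $v$ to an algebraic closure $\Omega$ of the completion of $\Frac\mathfrak{o}$, and let $\Omega^{\circ}$ be the valuation ring of $\Omega$.
Let $\psi\colon R\to\mathfrak{o}[z]$ be slow, and assume that $f=\psi(F)$ has non-zero reduction.
Let $m$ be the degree of $f$, let $m'$ be the degree of its reduction, and let $\gamma$ be the valuation of its leading coefficient.
For the roots $\alpha_1,\dots,\alpha_m\in\Omega$ of $f$, put $\nu_i=\max\{0,-v(\alpha_i)\}$.
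Then exactly $m'$ of the $\nu_i$ vanish, and $\sum_i\nu_i=\gamma$.
We call a root $\alpha$ {\em bounded} if $\psi(g)(\alpha)\in\Omega^{\circ}$ for all $g\in R$.
Roots with $\nu_i=0$ are bounded.
The following is the key estimate.

\begin{prop}\label{roots}
Let $\alpha$ be a root of $f$ with $\nu=-v(\alpha)>0$, and let $e$ be the number of indices $i$ with $\nu_i=\nu$.
If $\alpha$ is not bounded, then
\begin{equation}\label{key}
d\le e\sum_{\nu_i<\nu}(\nu-\nu_i)\le\gamma\cdot\#\{i\mid\nu_i<\nu\}.
\end{equation}
\end{prop}

\begin{proof}
For $s\ge 0$, consider the valuation $w_s(\sum b_iz^i)=\min_i(v(b_i)-is)$.
Let $\mu(s)$ be the corresponding number in Lemma~\ref{dich}, and put
$$
\varphi(s)=-\frac{w_s(f)}{d}=\frac1d\sum_{\nu_i<s}(s-\nu_i).
$$
Since $\psi$ is slow, $\mu(s)$ is a continuous piecewise linear function with slopes in $[0,1)$.
On the open set where $\mu(s)>\varphi(s)$, its slopes are integers by Lemma~\ref{dich}, so it is locally constant there.
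As $\mu(0)\le 0=\varphi(0)$ and $\varphi$ is non-decreasing, this set is empty.

Now apply Lemma~\ref{dich} to $g\mapsto\psi(g)(\alpha)$, and call the resulting number $\mu_\alpha$.
It is positive because $\alpha$ is not bounded, and $\mu_\alpha\le\mu(\nu)=\varphi(\nu)$.
Since $F$ is sent to $0$, the number $\mu_\alpha$ belongs to the value group of the field generated by $\alpha$ over the completion of $\Frac\mathfrak{o}$.
This extension has degree at most $e$, because all conjugates of $\alpha$ have valuation $-\nu$.
Hence $1/e\le\varphi(\nu)$, which is the first inequality.
The second follows from $e\nu\le\gamma$.
\end{proof}

A derivation of $R$ of negative degree is locally nilpotent.
So a vector space $W\subset\Der_{-1}(R)$ of commuting derivations acts on $\Spec R$ as an additive group.

\begin{cor}\label{orbit}
Let $W\subset\Der_{-1}(R)$ be a space of commuting derivations which kill $R_1$.
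Let $x\in\Spec R$ be a closed point with $F(x)\ne 0$, and let $f_x$ be the polynomial $\partial\mapsto F(\exp(\partial)x)$ on $W$.
Suppose that $\partial\in W$ does not vanish at $x$, and that the top homogeneous part of $f_x$ has a zero of multiplicity $\gamma>0$ at $\partial$.
Then
$$
\gamma\cdot\deg_zf_x(z\partial)\ge d .
$$
\end{cor}

\begin{proof}
Take a general $\partial'\in W$ and put $\mathfrak{o}=\C[[\tau]]$.
The homomorphism
$$
\psi(g)=g\bigl(\exp(z(\partial+\tau\partial'))x\bigr)
$$
is slow, because $W$ kills $R_1$.
The leading coefficient of $\psi(F)$ has valuation $\gamma$, and $m'=\deg_zf_x(z\partial)$.

Orbits of a unipotent group on an affine variety are closed \cite{Ro}.
The orbit of $x$ is a quotient vector space of $W$ in which $\partial\neq 0$.
Hence some $g\in R$ restricts to a linear form on it with value $1$ at $\partial$.
Then $\psi(g)$ is a unit multiple of $z$, so no root with $\nu_i>0$ is bounded.
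Apply \eqref{key} to a root with the least positive $\nu_i$.
\end{proof}

\section{Derivations of negative degree}

We use two standard facts about a locally nilpotent derivation $\partial$ of a domain $B$ containing $\C$, with kernel $A$ (see \cite[Chapter~1]{Fr}).
First, every factor of a non-zero element of $A$ lies in $A$; in particular, $A$ is factorial if $B$ is.
Second, if $\partial\zeta=1$ for some $\zeta\in B$, then $B$ is the polynomial ring $A[\zeta]$.

\begin{lem}\label{nojump}
Let $A\subset R$ be a graded subalgebra.
Suppose that $R/FR$ has a finite homogeneous $A$-basis containing elements of degrees $0$ and $d-a$, where $a\le n+3$.
Then $H^1(X,L^j)=0$ for all $j$, and the Hilbert series of $R$ is $(1-T)^{-(n+2)}$.
\end{lem}

\begin{proof}
By the Artin--Tate lemma, $A$ is finitely generated.
Let $\mathfrak{m}$ be its irrelevant ideal.
Then $\bigoplus_jH^1(X,L^j)=H^2_{\mathfrak{m}}(R/FR)$ is a direct sum of copies of $H^2_{\mathfrak{m}}(A)$, shifted by the degrees of the basis.
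If $H^2_{\mathfrak{m}}(A)_j\ne 0$, then both $H^1(X,L^j)$ and $H^1(X,L^{j+d-a})$ are non-zero.
By \eqref{van} we get $j\ge 1$ and $j+d-a\le d-n-3$, so $a\ge n+4$, a contradiction.
The last assertion follows from Theorem~\ref{ring}~(v).
\end{proof}

\begin{prop}\label{slice}
If some $\partial\in\Der_{-1}(R)$ does not kill $R_1$, then $X$ is a hypersurface of degree $d$ in $\PP^{n+1}$.
\end{prop}

\begin{proof}
We have $R=A[\zeta]$ with $A=\ker\partial$ and $\zeta\in R_1$.
It suffices to show that $R$ is a polynomial ring in variables of degree one.

If $\zeta^d$ does not occur in $F$, then the point $(0,1)\in\Spec A\times\mathbb{A}^1$ lies on $\{F=0\}$, so it is a smooth point.
Then $A$ and $R$ are graded polynomial rings, and we are done because $\dim R_1\ge n+2$.

Otherwise $1,\zeta,\dots,\zeta^{d-1}$ is an $A$-basis of $R/FR$, and Lemma~\ref{nojump} applies with $a=1$.
Thus $A$ has Hilbert series $(1-T)^{-(n+1)}$, and $\Proj\mathcal{R}$ is a smoothing of $\Proj R$.
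By Theorem~\ref{ring}~(ii), $\Spec A$ is smooth outside its vertex.
If a point $x\ne 0$ of $\Spec A$ had a non-trivial stabilizer, then, again by (ii), the image of $(x,0)$ in $\Proj R$ would be an isolated quotient singularity.
This is impossible, because such singularities are rigid in dimension at least three \cite{Sc}.
Hence $\Proj A$ is a smooth $n$-fold, and $\mathcal{O}(1)$ is an ample line bundle on it of degree $1$ with $n+1$ independent sections.
By \cite[Theorem~1.1]{KO}, such a polarized manifold is $(\PP^n,\mathcal{O}(1))$.
Comparing Hilbert series, we get $A=\mathrm{Sym}\,A_1$.
\end{proof}

In the rest of the paper we assume the following, and we will reach a contradiction.

\smallskip\noindent
$(*)$ The degree $d\le 11$ is prime, and every element of $\Der_{-1}(R)$ kills $R_1$.

\smallskip
A non-zero derivation is {\em irreducible} if its image is not contained in a proper principal ideal.
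Since $R$ is factorial, every non-zero homogeneous derivation is the product of a homogeneous element of $R$ and an irreducible derivation.

Let $\partial$ be an irreducible derivation of degree $-a<0$ and put $A=\ker\partial$.
By $(*)$, the homomorphism $\psi=\exp(z\partial)\colon R\to R[z]$ is slow.
Put $m=\deg_z\psi(F)$ and $c=\partial^mF\in A$.
Then
$$
1\le m<d,\qquad \deg c=d-am,
$$
where we used Lemma~\ref{nonconst}.
The element $\zeta=\partial^{m-1}F/c$ satisfies $\partial\zeta=1$, so $R[1/c]=A[1/c][\zeta]$.
As a polynomial in $\zeta$, the element $F$ has degree $m$ and leading coefficient $c/m!$, and its roots $\zeta_1,\dots,\zeta_m$ have sum zero.
The roots of $\psi(F)$ are $\alpha_i=\zeta_i-\zeta$.

Let $\pi\in A$ be a prime factor of $c$.
We use the notation of \S3 with $\mathfrak{o}=R_{(\pi)}$, so that $\gamma$ is the multiplicity of $\pi$ in $c$.
Since $\partial$ is non-zero modulo $\pi$, Lemma~\ref{nonconst} for $B=R/\pi R$ gives $m'\ge 1$.
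Also $m'<m$, because $\pi$ divides $c$.

\begin{defn}
The factor $\pi$ is {\em proper} if all the roots $\alpha_i$ are bounded.
It is {\em simple} if moreover $m'=1$ and there is an integer $\nu_\pi\ge 1$ with $v(\zeta_i-\zeta_j)=-\nu_\pi$ for all $i\ne j$.
In that case $\gamma=(m-1)\nu_\pi$.
\end{defn}

The description by discs in the next proof is familiar from the theory of additive group actions on affine surfaces (cf.\ \cite{Fi}).

\begin{lem}\label{factors}
The following hold.

\smallskip\noindent
$(1)$ If $\pi$ is not proper, then $\gamma(m-1)\ge d$.

\smallskip\noindent
$(2)$ If $\pi$ is proper, then $m'$ divides both $m$ and $\gamma$, and $\gamma\ge m/2$.

\smallskip\noindent
$(3)$ If $\pi$ is proper and either $m\le 3$ or $(m,\gamma)=(4,3)$, then $\pi$ is simple.
\end{lem}

\begin{proof}
Assertion (1) follows from \eqref{key}.

Consider the flat affine curve $C=\Spec(R\otimes_AA_{(\pi)})$ over the discrete valuation ring $A_{(\pi)}$.
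Its generic fiber is the affine line with coordinate $\zeta$.
Its special fiber is non-empty and integral, since $\pi$ is prime in $R$ and $\pi R\cap A=\pi A$, and $\partial$ is non-zero on it.
Hence the geometric special fiber is reduced, its components are conjugate, and $\mathbb{G}_a$ acts non-trivially on each of them.
As orbits are closed, this fiber is a disjoint union of affine lines, say $l$ of them, each of which is a free orbit.
In particular $C$ is smooth over $A_{(\pi)}$.

For $j=1,\dots,l$, choose a section of $C$ over the strict henselization of $A_{(\pi)}$ which meets the $j$-th line, and let $\beta_j\in\Omega$ be its coordinate.
The orbit map through this section is \'etale and maps the special fiber of $\mathbb{G}_a$ isomorphically onto that line.
By Hensel's lemma, $C(\Omega^{\circ})$ is the disjoint union of the discs $\beta_j+\Omega^{\circ}$.
The distances $-v(\beta_i-\beta_j)$, $i\ne j$, are positive integers, and the Galois group permutes the discs transitively and preserves these distances.
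Since $F$ has degree $m'$ on each line, it has $m'$ roots in each disc.
The inclusion $R\subset\Omega^{\circ}$ is a point of $C(\Omega^{\circ})$, so we may assume that $\zeta\in\beta_1+\Omega^{\circ}$.

The root $\alpha_i$ is bounded exactly when $\zeta_i$ lies in one of the discs.
If $\pi$ is proper, we therefore have
$$
m=lm',\qquad \gamma=-m'\sum_{j=2}^{l}v(\beta_1-\beta_j)\ge m-m' ,
$$
and (2) follows because $l\ge 2$.
In the cases of (3) we get $m'=1$.
If $m=3$, two of the three distances are equal by the ultrametric inequality, and then all are equal by transitivity.
If $(m,\gamma)=(4,3)$, the three distances from $\beta_1$ are $1$, and then all distances are $1$ by transitivity.
For $m=2$ there is only one distance.
\end{proof}

\begin{prop}\label{nonsimple}
The element $c$ has a prime factor which is not simple.
\end{prop}

\begin{proof}
If $c$ is a constant, then $d=am$ with $m<d$.
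Since $d$ is prime, we get $m=1$ and $a=d$, contrary to Theorem~\ref{ring}~(iv).
So $c$ has a prime factor, and $m>m'\ge 1$.

Suppose that all prime factors of $c$ are simple.
Then $c=m!\,q^{m-1}$, where $q$ is a constant multiple of $\prod_\pi\pi^{\nu_\pi}$.
Put $y=q\zeta$ and $h=\deg y=a+\deg q$.
Then
\begin{equation}\label{degs}
h\ge 2,\qquad (m-1)h=d-a,\qquad mh>d,
\end{equation}
and we have an equation of Danielewski type
$$
qF=\prod_{i=1}^m(y-q\zeta_i).
$$
The right hand side is a monic polynomial in $y$ with coefficients in $A[1/c]$.
At a prime factor $\pi$ of $c$ we have $v(\zeta_i)\ge-\nu_\pi$, because $\sum\zeta_i=0$.
Hence the coefficients lie in $A$, and $y\in R$ by normality.

The elements $y^iF^j$ with $0\le i<m$ and $j\ge 0$ form a basis of $R[1/c]$ over $A[1/c]$.
For each prime factor $\pi$ of $c$, they remain linearly independent over $A/\pi A$ in $R/\pi R$.
Indeed, on the $m$ lines in the proof of Lemma~\ref{factors}, the function $y$ takes $m$ distinct constant values and $F$ is non-constant.
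Thus these elements form an $A$-basis of $R$, and $1,y,\dots,y^{m-1}$ is an $A$-basis of $R/FR$.
Since $a<d/2$, we have $a\le 5$, and Lemma~\ref{nojump} applies.
The Hilbert series of $A$ is therefore
$$
\frac{(1-T^d)(1-T^h)}{(1-T)^{n+2}(1-T^{mh})}.
$$
By \eqref{degs}, it has a pole at a primitive $mh$-th root of unity.

Choose homogeneous generators of $A$.
If those whose degree is not divisible by $mh$ had no common zero other than the vertex, then $A$ would be finite over the subalgebra that they generate, and this pole could not occur.
So some point $x\ne 0$ of $\Spec A$ is fixed by the group of $mh$-th roots of unity.
By Theorem~\ref{ring}~(ii), this group acts freely on the fiber of $\Spec R/FR\to\Spec A$ over $x$.
That fiber is non-empty and has at most $m$ points, which contradicts $h\ge 2$.
\end{proof}

\begin{cor}\label{degone}
We have $\Der_j(R)=0$ for all $j\le-2$.
\end{cor}

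\begin{proof}
Otherwise there is an irreducible derivation with $a\ge 2$.
For $d\le 11$ we have $(d-2m)(m-1)<d$.
This is clear if $m\le 2$, and for $m\ge 3$ it follows from
$$
(d-2m)(m-1)-d\le-2m^2+13m-22<0 .
$$
Hence every prime factor of $c$ is proper, by Lemma~\ref{factors}~(1).
One of them is not simple, so $m\ge 4$ and $d-am\ge m/2$.
This forces $(d,a,m)=(11,2,4)$ and $\deg c=3$.
As every multiplicity is at least $2$, the element $c$ has a single prime factor, of multiplicity $3$.
This factor is simple by Lemma~\ref{factors}~(3), contrary to Proposition~\ref{nonsimple}.
\end{proof}

\section{Commuting derivations}

In this section, we complete the proof of Theorem~\ref{main}.
We keep the assumption $(*)$.
By Corollary~\ref{degone}, the elements of $\Der_{-1}(R)$ commute, and the non-zero ones are irreducible.

Since these derivations kill $R_1\neq 0$, they span a space of dimension at most $n+1$ over $\Frac R$, whereas $\dim\Der_{-1}(R)\ge n+2$.
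So we can choose $\C$-linearly independent $\partial_0,\dots,\partial_s\in\Der_{-1}(R)$, with $s$ minimal, which satisfy a non-trivial relation
$$
r_0\partial_0+\dots+r_s\partial_s=0 .
$$
We take the $r_i\in R$ homogeneous of the same degree and without common factor.
By minimality, the relation is unique up to a scalar and the $r_i$ are linearly independent over $\C$; in particular they have positive degree.
Moreover $s\ge 2$, for otherwise $\partial_0$ would be divisible by $r_1$.

Let $W$ be the span of the $\partial_i$ and write $\partial_\lambda=\sum\lambda_i\partial_i$.
Let $m$ be the largest integer such that
$$
c(\lambda)=\partial_\lambda^mF\in R[\lambda_0,\dots,\lambda_s]
$$
is non-zero.
This polynomial has degree $m\geq 1$ in $\lambda$, and its coefficients lie in $R_{d-m}$.
At a point $x$ where they do not all vanish, it gives the top homogeneous part of $f_x$, up to the factor $m!$.

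\begin{lem}\label{shape}
We have $d=11$, $m=4$ and $c(\lambda)=\pi^3\ell(\lambda)^4$, where $\pi\in R_1$ and $\ell=\sum\ell_i\lambda_i$ is irreducible, with $\ell_i\in R_1$ and $\sum r_i\ell_i=0$.
For general $\lambda$, the factor $\pi$ is simple with respect to $\partial_\lambda$.
\end{lem}

\begin{proof}
The locally nilpotent derivation $\sum r_i\,\partial/\partial\lambda_i$ of $R[\lambda]$ kills $c(\lambda)$, so it kills each irreducible factor.
As the $r_i$ are linearly independent, no irreducible factor has constant coefficients.
Hence the multiplicities of the irreducible factors have sum at most $d-m$.
Their greatest common divisor divides $m$ and $d-m$, so it is $1$.

Let $p$ be an irreducible factor of multiplicity $\gamma$.
Suppose first that $p$ involves $\lambda$.
For a general point $x$, the $\lambda$ for which $\partial_\lambda$ vanishes at $x$ form the line spanned by $r(x)$.
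Since $s\ge 2$, a general zero of $p(x,\lambda)$ lies outside this line, and it is a zero of $c(x,\lambda)$ of multiplicity $\gamma$.
Corollary~\ref{orbit} gives
\begin{equation}\label{big}
\gamma(m-1)\ge d .
\end{equation}
If $p$ does not involve $\lambda$, then Lemma~\ref{factors} for a general $\partial_\lambda$ shows that either \eqref{big} holds, or $p$ is proper and $\gamma\ge m/2$.

Assume that $m\ge 5$.
Then $\gamma\ge m/2$ implies $\gamma(m-1)\ge 12$, so all multiplicities satisfy \eqref{big}.
Each is thus at least $\gamma_0=\lceil d/(m-1)\rceil\ge 2$.
They are not all equal, and therefore $d-m\ge 2\gamma_0+1\ge 5$.
This forces $d=11$ and $m\le 6$.
But then $\gamma_0=3$ and $d-m\le 6<2\gamma_0+1$, a contradiction.

So $m\le 4$.
Some factor involves $\lambda$, and its multiplicity satisfies \eqref{big} and $\gamma\le\min\{m,d-m\}$.
As $d$ is prime, the only possibilities are $(d,m,\gamma)=(7,4,3)$ and $(11,4,4)$.
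In the first case there is no other factor, and the greatest common divisor of the multiplicities would be $3$.
In the second case $c(\lambda)=c_0\ell(\lambda)^4$, with $\ell$ as stated and $c_0\in R_3$.
The prime factors of $c_0$ violate \eqref{big}, so they are proper and have multiplicity at least $2$.
Hence $c_0=\pi^3$, and $\pi$ is simple by Lemma~\ref{factors}~(3).
\end{proof}

\begin{lem}\label{delta}
We have $s=2$, and there is $\delta\in\Der_{-1}(R)$ such that
\begin{equation}\label{cross}
r_0\delta=\ell_1\partial_2-\ell_2\partial_1,\quad
r_1\delta=\ell_2\partial_0-\ell_0\partial_2,\quad
r_2\delta=\ell_0\partial_1-\ell_1\partial_0 .
\end{equation}
Moreover $\delta^4F=0$, and $\delta^3F$ is a non-zero constant multiple of $\pi^8$.
\end{lem}

\begin{proof}
Let $x$ be a point where $F$, $\pi$ and some $\ell_i$ are non-zero.
Suppose that $\ell(x,\lambda)=0$ and that $\partial_\lambda$ does not vanish at $x$.
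Then $\deg_zf_x(z\partial_\lambda)\le 3$, while Corollary~\ref{orbit} gives $4\deg_zf_x(z\partial_\lambda)\ge 11$.
Hence
\begin{equation}\label{cubic}
(\partial_\lambda^3F)(x)\ne 0 .
\end{equation}
For general $x$, this says that the zeros of a cubic form on the $s$-dimensional space $\{\ell(x,\lambda)=0\}$ are contained in a line.
Thus $s=2$.

For $g\in R$, the vectors $(\ell_i)$ and $(\partial_ig)$ are orthogonal to $(r_i)$, so their cross product is proportional to $(r_i)$.
The factor of proportionality lies in $R$, because the $r_i$ have no common factor.
This defines a derivation $\delta$ satisfying \eqref{cross}.
It is non-zero, since the $\partial_i$ span a plane over $\Frac R$.
Its degree is $-\deg r_i<0$, and hence equals $-1$ by Corollary~\ref{degone}.
In particular the $r_i$, like the $\ell_i$, lie in $R_1$ and are killed by $\Der_{-1}(R)$.
Therefore $r_2^4\delta^4F=c(-\ell_1,\ell_0,0)=0$.

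By \eqref{cross} and \eqref{cubic}, $\delta^3F$ is non-zero at every point where none of $F$, $\pi$, $(\ell_i)$, $(r_i)$ and $\delta$ vanishes.
The last three vanish only in codimension at least two, so $\delta^3F$ has no prime factors other than $\pi$ and $F$.
Since $\delta^3F$ is killed by $\delta$ and $F$ is not, the factor $F$ does not occur.
Finally, $\deg\delta^3F=8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $X$ is not a hypersurface of degree $d$.
Then $(*)$ holds by Proposition~\ref{slice}, and Lemmas~\ref{shape} and \ref{delta} apply.
Let $v$ be the $\pi$-adic valuation.

For general $\lambda$, the factor $\pi$ is simple of multiplicity $3$, so the roots of $\exp(z\partial_\lambda)F$ have $(\nu_i)=(0,1,1,1)$.
Hence $v(\partial_\lambda^jF)\ge j-1$ for all $j\ge 1$.
By polarization, the same bound holds for every product of $j$ elements of $W$ applied to $F$.
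Since some $r_i$ is prime to $\pi$, \eqref{cross} shows that we may also allow $\delta$ among the factors.
Fix a general $\partial\in W$.
We obtain
\begin{equation}\label{vals}
\begin{gathered}
v(\delta^i\partial^jF)\ge i+j-1,\qquad v(\partial^4F)=3,\\
\delta^i\partial^jF=0\quad\text{if $i\ge 1$ and $i+j=4$,}
\end{gathered}
\end{equation}
where the last equality is the polarized form of $c(\lambda)=\pi^3\ell(\lambda)^4$ combined with \eqref{cross}.

Consider $\pi$ as a factor of $\delta^3F$.
It is the only prime factor, so it is not simple with respect to $\delta$ by Proposition~\ref{nonsimple}, and not proper by Lemma~\ref{factors}~(3).
By \eqref{vals} we have $m'=1$.
Thus the roots of $\exp(z\delta)F$ have $(\nu_i)=(0,\nu_2,\nu_3)$ with $0<\nu_2\le\nu_3$ and $\nu_2+\nu_3=8$.
If $\nu_2=\nu_3$, then the middle term of \eqref{key} is $8<11$, and all roots would be bounded.
So $\nu_2<\nu_3$, and both are integers.
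By \eqref{key} the second root is bounded.
Hence the third is not, and $2\nu_3-\nu_2\ge 11$.
This gives $\nu_2=1$, that is,
$$
v(\delta F)=0,\qquad v(\delta^2F)=1,\qquad v(\delta^3F)=8 .
$$

Now put $D=\delta+\pi\partial$.
As $\delta$ and $\partial$ commute and kill $R_1$, the homomorphism $\psi=\exp(zD)$ is slow.
By \eqref{vals}, $\psi(F)$ has degree $4$, and
$$
v(F)=v(DF)=0,\quad v(D^2F)=1,\quad v(D^3F)\ge 3,\quad v(D^4F)=7 .
$$
The Newton polygon shows that its roots have $(\nu_i)=(0,1,2,4)$ or $(0,1,3,3)$.
Let $\alpha$ be a root with the largest $\nu_i$.
The middle term of \eqref{key} is $9$ in the first case and $10$ in the second.
Both are less than $11$, so $\alpha$ is bounded.

On the other hand, $y=\partial^3F/\pi^2$ belongs to $R$ by \eqref{vals}, and
$$
\psi(y)=y+z\,\partial^4F/\pi .
$$
The coefficient of $z$ has valuation $2$ and $v(\alpha)\le-3$, so $v(\psi(y)(\alpha))<0$.
This contradiction proves the theorem.
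\end{proof}

\begin{rem}\label{thirteen}
Theorem~\ref{ring}, the results of \S3 and Proposition~\ref{slice} hold in every degree.
For $d=13$, the proof of Corollary~\ref{degone} breaks down.
For example, \eqref{key} does not exclude a derivation of degree $-2$ with $m=3$ and $c=\pi^7$, and we do not know whether such a derivation can exist.
\end{rem}

\end{document}
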